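\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Multiple transitivity, circles and hyperbolic spaces]{Multiple transitivity for groups acting on the circle and on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Boudec and Matte Bon proved that if a group acts on the circle minimally, proximally and not topologically freely, and satisfies a condition on point stabilizers, then its faithful $3$-transitive actions are actions on orbits in the circle. We remove the condition on stabilizers, and require only transitivity on unordered triples. This follows from a result on actions with finitely many orbits on triples, which we also prove for groups acting on trees and hyperbolic spaces. Double transitivity is not enough: we construct $2$-transitive actions of Thompson's groups $F$ and $T$ that are not actions on orbits. In particular the transitivity degree of $F$ is $2$. Finally we prove the converse: a countable group whose action on the circle or on its limit set is as above, but topologically free, is highly transitive.
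\end{abstract}

\maketitle

\section{Introduction}

An action of a group $G$ on an infinite set $\Omega$ is \textbf{$k$-transitive} if it has a single orbit on $k$-tuples of distinct points, and \textbf{$k$-homogeneous} if it has a single orbit on $k$-element subsets. The group $G$ is \textbf{highly transitive} if some faithful action of $G$ is $k$-transitive for every $k$. Following Hull and Osin \cite{HO}, the \textbf{transitivity degree} $td(G)$ is the supremum of the $k$ for which a faithful $k$-transitive action exists. Two actions are \textbf{conjugate} if they are related by an equivariant bijection.

Many groups with a rich boundary action are highly transitive \cite{HO,GGS,FLMMS}. In these examples the boundary action is \textbf{topologically free}: no non-trivial element is the identity on a non-empty open set. Le Boudec and Matte Bon \cite{LBMB} discovered that, on the circle and on boundaries of trees, the failure of topological freeness forces all faithful $3$-transitive actions to be conjugate to actions on orbits. Rybak \cite{Ryb} extended their theorem from trees to hyperbolic spaces.

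This article examines which hypotheses are needed for this rigidity. We show that $3$-transitivity can be relaxed to a finiteness condition on triples, that it cannot be relaxed to $2$-transitivity, and that rigidity always fails for topologically free actions of countable groups.

\subsection{Groups acting on the circle}

By an \textbf{arc} we mean a non-empty, non-dense open interval of $\Sbb^1$. A minimal action on $\Sbb^1$ is \textbf{proximal} if every arc can be mapped into every other arc. The orientation-preserving subgroup of $G\le\homeo(\Sbb^1)$ is denoted by $G^+$.

\begin{thm}\label{t-circle}
Let $G\le\homeo(\Sbb^1)$ be minimal, proximal and not topologically free. Then every faithful $3$-homogeneous action of $G$ is conjugate to the action of $G$ on an orbit in $\Sbb^1$.
\end{thm}

In \cite[Theorem 1.1]{LBMB} this is proved for $3$-transitive actions, assuming that distinct points of $\Sbb^1$ have distinct stabilizers in $G^+$. That assumption is not automatic (Remark \ref{r-planar}). Theorem \ref{t-circle} also covers the natural actions of orientation-preserving groups, which are often $3$-homogeneous and never $3$-transitive. We deduce it from the following result.

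\begin{thm}\label{t-triples}
Let $G$ be as in Theorem \ref{t-circle}. Suppose that $G$ acts faithfully and transitively on $\Omega$, with finitely many orbits on $\Omega^3$.
\begin{enumerate}
\item The stabilizer of a point of $\Omega$ does not act minimally on $\Sbb^1$.
\item If the action on $\Omega$ is $2$-transitive, and distinct points of $\Sbb^1$ have distinct stabilizers in $G^+$, then the action on $\Omega$ is conjugate to the action on an orbit in $\Sbb^1$.
\end{enumerate}
\end{thm}

One might hope that $2$-transitivity alone suffices. This was asked for Thompson's group $T$ in \cite[\S 4.3]{LBMB}. Relatedly, Hull and Osin asked for the transitivity degree of Thompson's group $F$, and \cite[Corollary 5.3]{LBMB} shows that it is $1$ or $2$. The next theorem settles both questions.

\begin{thm}\label{t-thompson}
Thompson's group $V$ acts faithfully on sets $\Omega_1,\Omega_2,\ldots$ in such a way that the restricted actions of $F$ are $2$-transitive and pairwise non-conjugate. None of the resulting actions of $F$, $T$ or $V$ is conjugate to the action on an orbit in the interval, the circle or the Cantor set.
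\end{thm}

\begin{cor}\label{c-F}
The transitivity degree of Thompson's group $F$ is equal to $2$.
\end{cor}

Since $T$ satisfies the other assumptions of Theorem \ref{t-triples}(2), the condition on triples cannot be removed from that statement.

\subsection{Groups acting on trees and hyperbolic spaces}

An isometric action on a geodesic Gromov hyperbolic space is of \textbf{general type} if there are two loxodromic elements with no common fixed point in the boundary.

\begin{thm}\label{t-hyp}
Suppose that $G$ has a general type action on a hyperbolic space, and that its action on the limit set $\Lambda$ is faithful and not topologically free. Suppose that $G$ acts faithfully and transitively on $\Omega$, with finitely many orbits on $\Omega^3$. Then the stabilizer of a point of $\Omega$ fixes a point of $\Lambda$. If the action on $\Omega$ is primitive, it is conjugate to the action on an orbit in $\Lambda$.
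\end{thm}

The case of $3$-transitive actions is \cite[Theorem I]{Ryb}, and for trees it is \cite[Theorem 1.4]{LBMB}. Again the condition on triples is needed.

\begin{thm}\label{t-tree}
Let $\T$ be the regular tree of countably infinite valence. There is a countable group $G\le\aut(\T)$, minimal, of general type and not topologically free on $\partial\T$, with a faithful $2$-transitive action whose point stabilizers fix no end of $\T$.
\end{thm}

\subsection{Topologically free actions}

Our last result is a converse to Theorems \ref{t-circle} and \ref{t-hyp}.

\begin{thm}\label{t-free}
Let $G$ be a countable group acting on a space $X$. Assume that either $X=\Sbb^1$ and the action is minimal and proximal, or $X$ is the limit set of a general type action of $G$ on a hyperbolic space. If the action on $X$ is topologically free, then $G$ is highly transitive.
\end{thm}

For trees this is due to Fima, Le Ma\^itre, Moon and Stalder \cite{FLMMS}. It was also known for acylindrically hyperbolic groups \cite{HO} and for subgroups of $\mathrm{SL}_2$ over a local field \cite{GGS}. For general hyperbolic spaces, Rybak proved that $G$ has no non-trivial mixed identity \cite[Theorem B]{Ryb}. Together with the bounds in \cite[Theorem 1.2]{LBMB} and \cite[Corollary J]{Ryb}, Theorem \ref{t-free} gives a dichotomy.

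\begin{cor}
Let $G$ be a countable group acting faithfully on $X$ in one of the two ways described in Theorem \ref{t-free}. Then $G$ is highly transitive if the action is topologically free, and $td(G)\le3$ otherwise.
\end{cor}

\subsection*{Outline of proofs and organization}

As in \cite{LBMB}, we study the dynamics of the stabilizers of one and of two points of $\Omega$, but we make no use of mixed identities. Suppose that a point stabilizer $H$ acts minimally. We first show that $H$ has elements of arbitrarily small support. We then construct a point $\beta\in\Omega$ that is moved by the elements of $H$ in several prescribed places, and nowhere else. Finiteness of the number of orbits on triples makes the stabilizer of $\beta$ in $H$ large enough to push one of these places away from all of them, which is absurd.

Section \ref{s-prel} constructs $\beta$. Hyperbolic spaces are treated in Section \ref{s-hyp}, and the circle in Section \ref{s-circle}. In Section \ref{s-thompson} we reduce Theorem \ref{t-thompson} to the collapse of two explicit semigroups. Theorem \ref{t-free} is proved by ping-pong in Section \ref{s-free}.

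\section{Preliminaries}\label{s-prel}

For $\alpha,\beta\in\Omega$ we write $G_\alpha$ and $G_{\alpha,\beta}$ for the pointwise stabilizers. If $G$ is transitive and has $r<\infty$ orbits on $\Omega^3$, then every $G_{\alpha,\beta}$ has at most $r$ orbits on $\Omega$. In particular $G_\alpha$ has finitely many double cosets in $G$, and $G_{\alpha,\beta}$ has finitely many double cosets in $G_\alpha$. A $3$-homogeneous action on an infinite set is $2$-homogeneous \cite[\S 9.4]{DM}. Hence it is primitive and has finitely many orbits on $\Omega^3$.

Let $X$ be a metrizable space without isolated points, and let $G\le\homeo(X)$. We put $\supp(g)=\{x: gx\ne x\}$. For $H\le G$ and $U\subset X$ open, $H_U$ is the group of elements of $H$ with support in $U$. The action is \textbf{extremely proximal} if every non-dense open set can be mapped into every non-empty open set. On the circle this means minimal and proximal. If the action is extremely proximal and not topologically free, then $G_U\neq1$ for every non-empty open $U$. Moreover $G_U$ is then non-abelian, since a non-trivial $g\in G_U$ moves some non-empty open $W\subset U$ off itself, and so does not centralize $G_W$.

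The following lemma rests on the classical double commutator trick.

\begin{lem}\label{l-beta}
Suppose that $G$ acts faithfully and transitively on $\Omega$, and that the action of $H=G_\alpha$ on $X$ is extremely proximal and not topologically free. Let $U_1,\ldots,U_n$ be disjoint non-empty open subsets of $X$. Then there is $\beta\in\Omega$ such that:
\begin{enumerate}
\item none of the groups $H_{U_i}$ fixes $\beta$;
\item $H_W$ fixes $\beta$ for every open set $W$ disjoint from $U_1\cup\dots\cup U_n$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that $H_U$ is not normal in $G_U$ for any non-empty open $U$. Suppose it is. Choose $h\in H_U$ and a non-empty open $O\subset U$ with $hO\cap O=\varnothing$. For $f,g\in G_O$ the element $hfh^{-1}$ commutes with $G_O$, so $[f^{-1},g]=[hfh^{-1}f^{-1},g]\in H_U$. Thus $H$ contains $[G_O,G_O]$. By extreme proximality of $H$, it contains $[G_W,G_W]$ for every non-dense open $W$. These groups generate a non-trivial normal subgroup of $G$ that fixes $\alpha$, contrary to faithfulness.

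Hence there are $a_i\in G_{U_i}$ and $h_i\in H_{U_i}$ with $h_ia_i\alpha\ne a_i\alpha$. Put $\beta=a_1\cdots a_n\alpha$. Since $h_i$ and $a_i$ commute with $a_j$ for $j\ne i$, we have $h_i\beta\ne\beta$. A group $H_W$ as in (2) fixes $\alpha$ and commutes with every $a_i$, so it fixes $\beta$.
\end{proof}

\section{Groups acting on trees and hyperbolic spaces}\label{s-hyp}

\subsection{Preliminaries}

Let $S$ be a geodesic hyperbolic space with base point $o$. We write $(x|y)_z$ for the Gromov product, and $(x|y)=(x|y)_o$. We fix $\delta$ such that
\[(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\delta\]
for all $x,y,w\in S\cup\partial S$ and $z\in S$. The \textbf{limit set} $\Lambda(H)$ of a group $H$ acting on $S$ is the closed set of points $\xi\in\partial S$ with $\sup_{h\in H}(\xi|ho)=\infty$. We use the following standard facts. For the first two see \cite[Chapters 6 and 7]{DSU}, or the summary in \cite[\S 2.1]{Ryb}.

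\begin{enumerate}
\item[(H1)] A loxodromic element $g$ has two fixed points $g^\pm\in\partial S$, and $g^n\to g^+$ uniformly on every subset of $S\cup\partial S$ whose closure does not contain $g^-$.
\item[(H2)] If $|\Lambda(H)|>2$, then $\Lambda(H)$ has no isolated points and the fixed points of loxodromic elements of $H$ are dense in it. In this case either $H$ is \textbf{focal}, that is, it fixes a unique point of $\Lambda(H)$, or $H$ is of general type and the pairs $(h^+,h^-)$ are dense in $\Lambda(H)^2$.
\item[(H3)] Let $x_0,\ldots,x_{n+1}\in S$ satisfy $(x_{i-1}|x_{i+1})_{x_i}\le c$ for $1\le i\le n$, and $d(x_i,x_{i+1})>2c+2\delta$ for $1\le i<n$. Then
$d(x_0,x_{n+1})\ge\sum_{i=0}^n d(x_i,x_{i+1})-2n(c+\delta)$.
\end{enumerate}
To obtain (H3), one checks by induction on $i$ that $(x_0|x_{i+1})_{x_i}\le c+\delta$.

The next lemma adapts the argument of \cite[Lemma 3.3]{LBMB}.

\begin{lem}\label{l-cosets}
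If $G$ is of general type and $H\le G$ has finitely many double cosets, then $\Lambda(H)=\Lambda(G)$.
\end{lem}

\begin{proof}
Otherwise (H2) provides a loxodromic $g\in G$ with $g^\pm\notin\Lambda(H)$. Then there is $c$ such that $(g^no|ho)\le c$ for all $n\in\Z$ and $h\in H$. Apply (H3) to the points $ho,\,o,\,g^no,\,g^nh'o$, where $h,h'\in H$. For large $n$ we get $d(Ho,g^nHo)\ge d(o,g^no)-4(c+\delta)$. The right side is unbounded, while the left side depends only on $Hg^nH$. This is a contradiction.
\end{proof}

\begin{lem}\label{l-compress}
Suppose that $|\Lambda(L)|>2$, and let $U,W\subset\Lambda(L)$ be open, with $U$ non-dense and $W$ non-empty. If $L$ is focal, assume that its fixed point is not in $\overline U$. Then $lU\subset W$ for some $l\in L$.
\end{lem}

\begin{proof}
By (H2) there is a loxodromic $l\in L$ with $l^+\in W$ and $l^-\notin\overline U$; in the focal case $l^-$ is the fixed point of $L$. By (H1), a large power of $l$ maps $U$ into $W$.
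\end{proof}

\subsection{The proof of Theorem \ref{t-hyp}}

Let $H=G_\alpha$. By Lemma \ref{l-cosets} we have $\Lambda(H)=\Lambda$, so $H$ is focal or of general type. Suppose that it is of general type. Then $H$ is extremely proximal on $\Lambda$ by Lemma \ref{l-compress}. Lemma \ref{l-cosets} applied to $H$ shows that $\Lambda(G_{\alpha,\beta})=\Lambda$ for every $\beta\in\Omega$.

We claim that $H$ is not topologically free. Take $a\in G$ non-trivial with $K=\overline{\supp(a)}\ne\Lambda$. By (H2) there is a loxodromic $l\in G_{\alpha,a\alpha}$ with $l^+\notin K$. The element $b=a^{-1}lal^{-1}$ belongs to $H$. It is supported in the closed set $K\cup lK$, which does not contain $l^+$. If $b$ were trivial, the infinite closed set $K$ would be $l$-invariant, and would contain $l^+$ by (H1). This proves the claim.

Now choose non-empty open sets $U_1,U_2,W\subset\Lambda$ with disjoint closures, and let $\beta$ be given by Lemma \ref{l-beta} for $U_1,U_2$. Put $L=G_{\alpha,\beta}$. Lemma \ref{l-compress} applies to at least one $U_i$, and gives $l\in L$ with $lU_i\subset W$. Then $lH_{U_i}l^{-1}\le H_W\le L$. So $H_{U_i}$ fixes $\beta$, a contradiction.

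Therefore $H$ fixes a point $\xi\in\Lambda$. The equivariant map $g\alpha\mapsto g\xi$ is not constant, so it is injective when the action on $\Omega$ is primitive. \qed

\subsection{The proof of Theorem \ref{t-tree}}

Let $B=\N\times\N$. We realize $\T$ as the tree of finite words over $B$, with root $\varnothing$. The group $\aut(\T)$ acts on \textbf{colorings}, that is, maps $\alpha$ from the vertex set to $\{0,1\}$. For $b\in B$, let $\alpha_b$ be the coloring $w\mapsto\alpha(bw)$.

A \textbf{pattern} is a map $p\colon C\to\{0,1\}$, where $C$ is a finite subtree containing the root. Let $(p_i^0,p_i^1)_{i\in\N}$ enumerate all ordered pairs of patterns. We extend all patterns $p$ simultaneously to colorings $\widehat p$, by induction on word length, using the rule
\[\widehat p\,(vbw)=\widehat{p_i^{\,p(v)}}(w)\qquad\text{if } v\in C,\ b=(i,n),\ vb\notin C.\]
Let $\Omega$ be the countable set of all $\widehat p$, and put $\omega_i^\epsilon=\widehat{p_i^\epsilon}$. The pairs $(\omega_i^0,\omega_i^1)$ exhaust $\Omega^2$. By construction, a coloring $\alpha$ belongs to $\Omega$ if and only if
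\begin{equation}\label{e-omega}
\alpha_b\in\Omega\text{ for all }b\in B,\quad\text{and}\quad \alpha_{(i,n)}=\omega_i^{\alpha(\varnothing)}\text{ for all but finitely many }(i,n).
\end{equation}

Let $\Pi$ be the group of permutations of $B$ that preserve the first coordinate of all but finitely many letters. It acts on $\T$ by $\pi(bw)=\pi(b)w$, and preserves $\Omega$ by \eqref{e-omega}. For $b\in B$ choose a bijection $\theta\colon B\setminus\{b\}\to B$ that preserves first coordinates. Let $\sigma_b$ be the involution of $\T$ that exchanges $\varnothing$ with $b$, and $cw$ with $b\theta(c)w$ for $c\ne b$. If $\alpha\in\Omega$ and $\alpha'=\sigma_b\alpha$, then
\[\alpha'_b(\varnothing)=\alpha(\varnothing),\quad (\alpha'_b)_{\theta(c)}=\alpha_c,\qquad \alpha'(\varnothing)=\alpha_b(\varnothing),\quad \alpha'_c=(\alpha_b)_{\theta(c)}.\]
So \eqref{e-omega} gives first $\alpha'_b\in\Omega$, and then $\alpha'\in\Omega$.

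Thus the group $\Gamma$ generated by $\Pi$ and the $\sigma_b$ acts on $\Omega$. This action is faithful because patterns separate vertices. The orbit of the root contains all its neighbors, so $\Gamma$ is transitive on vertices.

Let $\rho^\epsilon\in\Omega$ extend the one-vertex pattern with value $\epsilon$. We show that every pair $\alpha\ne\beta$ in $\Omega$ can be mapped to $(\rho^0,\rho^1)$. By vertex-transitivity we may assume $\alpha(\varnothing)\ne\beta(\varnothing)$. If these values are $(1,0)$, choose $i$ with $(\omega_i^0,\omega_i^1)=(\rho^1,\rho^0)$. For large $n$ the values at the vertex $(i,n)$ are then $(0,1)$. So we may assume that $\alpha(\varnothing)=0$ and $\beta(\varnothing)=1$. By \eqref{e-omega} there is $j\colon B\to\N$ such that $(\alpha_b,\beta_b)=(\omega^0_{j(b)},\omega^1_{j(b)})$ for all $b$, and $j(i,n)=i$ with finitely many exceptions. All fibers of $j$ are infinite, so some $\pi\in\Pi$ maps each $j^{-1}(i)$ onto $\{i\}\times\N$. Then $\pi(\alpha,\beta)=(\rho^0,\rho^1)$.

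Finally let $G$ be a countable subgroup of $\Gamma$ that is $2$-transitive on $\Omega$ and contains all $\sigma_b$ and all transpositions of $B$. It is vertex-transitive and has no finite orbit of ends, so it is minimal and of general type. Transpositions show that it is not topologically free. Those that preserve first coordinates fix $\rho^0$ and have no common fixed end. \qed

\medskip

The construction uses infinite valence, and we leave the following open.

\begin{question}
Is there a group as in Theorem \ref{t-tree} acting on a locally finite tree?
\end{question}

\section{Groups acting on the circle}\label{s-circle}

\subsection{Preliminaries}

A minimal action on $\R$ is called proximal if every bounded interval can be mapped into every non-empty open interval. The following theorem is due to Margulis \cite{Mar} and Ghys \cite[\S 5.2]{Ghys} for the circle, and to Malyutin \cite{Mal} for the line; see also \cite[\S 4.1]{LBMB}.

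\begin{thm}\label{t-MG}
Let $M$ be $\Sbb^1$ or $\R$, and let $L\le\homeo^+(M)$ be minimal and not proximal. Then $L$ commutes with a homeomorphism without fixed points. If $M=\Sbb^1$, then either $L$ is conjugate to a group of rotations, or its centralizer in $\homeo^+(\Sbb^1)$ is a non-trivial finite cyclic group.
\end{thm}

\begin{lem}\label{l-prox}
Let $M$ be $\Sbb^1$ or $\R$, and let $L\le\homeo(M)$ be minimal.
\begin{enumerate}
\item If there is a non-empty open $W\subset M$ such that $L_U\ne1$ for all non-empty open $U\subset W$, then $L$ is proximal.
\item If $M=\Sbb^1$ and $L$ is not proximal, then $L$ normalizes a non-trivial finite group acting freely on $\Sbb^1$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $L^+$ is minimal. Indeed, let $K$ be a proper non-empty closed $L^+$-invariant set, and let $s\in L\setminus L^+$. Minimality of $L$ gives $K\cup sK=M$ and $K\cap sK=\varnothing$, contradicting connectedness.

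In (1), a homeomorphism without fixed points moves some small interval $U\subset W$ off itself, so it does not commute with $L_U\le L^+$. Theorem \ref{t-MG} gives the conclusion. In (2), take the centralizer of $L^+$ if it is finite. Otherwise the closure of $L^+$ is conjugate to the full rotation group, and we take its subgroup of order $2$.
\end{proof}

For $P,Q\subset\Sbb^1$ with disjoint closures, let $\nu(P,Q)$ be the largest $n\geq 0$ for which there are cyclically ordered points $p_1,q_1,\ldots,p_n,q_n$ with $p_i\in P$ and $q_i\in Q$. This number is finite, and invariant under $\homeo(\Sbb^1)$. The following is therefore immediate.

\begin{lem}\label{l-alt}
Suppose that $G\le\homeo(\Sbb^1)$ has finitely many orbits on $\Omega^3$, and let $D$ be a $G$-equivariant map from $\Omega^2$ to subsets of $\Sbb^1$. Then $\nu(D(\alpha,\beta),D(\alpha,\gamma))$ is bounded over all triples $(\alpha,\beta,\gamma)$ for which it is defined.
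\end{lem}

\subsection{Proofs of Theorems \ref{t-circle} and \ref{t-triples}}

Let $G$ and $\Omega$ be as in Theorem \ref{t-triples}, and let $r$ be the number of orbits on $\Omega^3$. Fix $\alpha\in\Omega$ and put $H=G_\alpha$. \emph{In the next three lemmas we assume that $H$ is minimal on $\Sbb^1$.}

Given an arc $I$ and $n\ge1$, choose arcs $I_1,J_1,\ldots,I_n,J_n$ lying in this order in $I$, with disjoint closures. Choose non-trivial $a_i\in G_{I_i}$ and $b_i\in G_{J_i}$. We call $(a_1\cdots a_n,\,b_1\cdots b_n)$ an \textbf{$n$-interlaced pair} in $I$.

\begin{lem}\label{l-Hprox}
The group $H$ is proximal.
\end{lem}

\begin{proof}
Otherwise $H$ normalizes a non-trivial finite group $C$ acting freely. Put $C_{g\alpha}=gCg^{-1}$ and
\[D(\beta,\gamma)=\{x\in\Sbb^1: C_\beta x\ne C_\gamma x\}.\]
Choose an arc $I$ whose $C$-translates have disjoint closures. We claim that $D(\alpha,a\alpha)=C\supp(a)$ for $a\in G_I$. If $x\notin C\supp(a)$, then $a$ fixes $Cx$ pointwise, so $aCa^{-1}x=Cx$. Now let $y\in\supp(a)$ and $1\ne c\in C$, and note that $Cy\cap I=\{y\}$. The set $aCa^{-1}(cy)$ contains $ay$, and the set $aCa^{-1}y$ contains $ca^{-1}y$. Neither of these two points is in $Cy$, which proves the claim.

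So if $(a,b)$ is an $n$-interlaced pair in $I$, the sets $D(\alpha,a\alpha)$ and $D(\alpha,b\alpha)$ have disjoint closures and satisfy $\nu\ge n$. This contradicts Lemma \ref{l-alt}.
\end{proof}

\begin{lem}\label{l-Hntf}
The group $H$ is not topologically free.
\end{lem}

\begin{proof}
Suppose it is. Let $D(\beta,\gamma)$ be the set of $x\in\Sbb^1$ such that no element of $G$ that is the identity near $x$ maps $\beta$ to $\gamma$. Let $a\in G$ and $K=\overline{\supp(a)}$. Clearly $D(\alpha,a\alpha)\subset K$. We claim that $\partial K\subset D(\alpha,a\alpha)$. Suppose that $t\in G$ is the identity on an open neighborhood $O$ of a point of $\partial K$, and that $t\alpha=a\alpha$. Then $t^{-1}a\in H$ is the identity on the non-empty open set $O\setminus K$. So $t=a$, which is impossible because $O$ meets $\supp(a)$.

For an $n$-interlaced pair $(a,b)$, it follows that $D(\alpha,a\alpha)$ is contained in $\bigcup\overline{I_i}$ and meets every $\overline{I_i}$. The same holds for $D(\alpha,b\alpha)$ and the $\overline{J_i}$. This again contradicts Lemma \ref{l-alt}.
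\end{proof}

Lemma \ref{l-beta} now applies to $H$.

\begin{lem}\label{l-gaps}
Let $\beta\in\Omega$ and $L=G_{\alpha,\beta}$. There is an $L$-invariant set $K_0\subset\Sbb^1$ with fewer than $r$ points such that, for each component $J$ of $\Sbb^1\setminus K_0$, the stabilizer of $J$ in $L$ acts minimally on $J$.
\end{lem}

\begin{proof}
Let $K$ be a closed $L$-invariant set. For $\gamma\in\Omega$, let $m(\gamma)$ be the number of components $J$ of $\Sbb^1\setminus K$ such that $H_J$ does not fix $\gamma$. Since $L$ permutes the groups $H_J$ by conjugation, $m$ is constant on $L$-orbits, and so takes at most $r$ values. If $\Sbb^1\setminus K$ has at least $n$ components, then $m$ takes all the values $0,1,\ldots,n$ by Lemma \ref{l-beta}. Hence $\Sbb^1\setminus K$ has fewer than $r$ components.

It follows that the union $K_0$ of the finite $L$-orbits has fewer than $r$ points. It also follows that every nowhere dense closed $L$-invariant set is finite, and thus contained in $K_0$. Let $J$ be a component of $\Sbb^1\setminus K_0$ and $x\in J$. The boundary of $\overline{Lx}$ lies in $K_0$, so $\overline{Lx}$ contains $J$. Any element of $L$ that maps $x$ into $J$ preserves $J$, and the lemma follows.
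\end{proof}

\begin{proof}[Proof of Theorem \ref{t-triples}(1)]
Suppose that $H$ is minimal. Choose arcs $U_1,\ldots,U_r$ with disjoint closures, and let $\beta$ be given by Lemma \ref{l-beta}. Let $L$ and $K_0$ be as in Lemma \ref{l-gaps}. Some $\overline{U_i}$ avoids $K_0$, and so lies in a component $J$ of $\Sbb^1\setminus K_0$. This component is a line or the whole circle.

Choose an arc $W\subset J$ disjoint from all the $U_j$. Then $H_W\le L$, so the stabilizer of $J$ in $L$ is proximal on $J$ by Lemma \ref{l-prox}(1). Take $l\in L$ with $lU_i\subset W$. Then $lH_{U_i}l^{-1}\le H_W\le L$, so $H_{U_i}$ fixes $\beta$. This is a contradiction.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{t-circle} and \ref{t-triples}(2)]
In both cases the action on $\Omega$ is primitive and Theorem \ref{t-triples}(1) applies. Let $K$ be a proper non-empty closed $H$-invariant set, and put $K(g\alpha)=gK$. If $K$ is a point, this is a non-constant equivariant map to $\Sbb^1$. It is injective by primitivity, and we are done. Suppose then that $|K|\ge2$. Replacing $K$ by its boundary, we may assume that $\Sbb^1\setminus K$ has at least two components.

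For Theorem \ref{t-circle} we argue as in \cite[Proposition 4.3]{LBMB}. Call a $3$-element subset of $\Omega$ \emph{aligned} if it can be written $\{\beta_1,\beta_2,\beta_3\}$ with $K(\beta_2)$ and $K(\beta_3)$ in different components of $\Sbb^1\setminus K(\beta_1)$. By proximality, aligned subsets exist. Proximality also gives three translates of $K$ in three disjoint arcs, and the corresponding subset is not aligned. This contradicts $3$-homogeneity.

For Theorem \ref{t-triples}(2), proximality and $2$-transitivity imply that the sets $K(\beta)$, $\beta\in\Omega$, are pairwise disjoint. Let $x\ne y$ be the endpoints of a component of $\Sbb^1\setminus K$. An element of $G^+$ that fixes one of them must preserve $K$. It then preserves the component and fixes the other endpoint. So $x$ and $y$ have the same stabilizer in $G^+$, contrary to the assumption.
\end{proof}

\begin{rem}\label{r-planar}
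It was left open in \cite{LBMB} whether the assumption on stabilizers follows from the others. It does not. Take the regular tree of countably infinite valence, and give the edges at each vertex a cyclic order isomorphic to $\mathbb{Q}/\Z$. The contour orders of the finite subtrees define a dense cyclic order on the countable set of oriented edges, whose completion is a circle. The group of automorphisms preserving the cyclic orders acts on this circle. It is transitive on oriented edges $e$, hence on the arcs $(e,\bar e)$, and each of these arcs supports a non-trivial element. Every arc contains one of them and is contained in another. So the action is minimal, proximal and not topologically free, while $e$ and $\bar e$ have the same stabilizer.
\end{rem}

\section{Thompson's groups}\label{s-thompson}

\subsection{Actions defined by automata}

A \textbf{partition} is a lexicographically ordered list $(u_1,\ldots,u_m)$ of words in $\{0,1\}^*$ such that every infinite binary sequence has exactly one $u_i$ as a prefix. The group $V$ consists of the maps $u_i\xi\mapsto v_{\pi(i)}\xi$ of $\{0,1\}^\N$, where $(u_i)$ and $(v_i)$ are partitions of the same size and $\pi$ is a permutation. Requiring $\pi$ to be a cyclic shift gives $T$, and requiring it to be trivial gives $F$. The group $V$ is simple \cite{CFP}. Each $g\in V$ induces a bijection $u_iw\mapsto v_{\pi(i)}w$ between cofinite subsets of $\{0,1\}^*$, well defined up to a finite set.

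An \textbf{automaton} is a finite set $A$ of states with a right action $(a,w)\mapsto a\cdot w$ of the free monoid $\{0,1\}^*$. Let $\Omega(A)$ be the set of maps $\alpha\colon\{0,1\}^*\to A$ such that
\[\alpha(w0)=\alpha(w)\cdot0\quad\text{and}\quad\alpha(w1)=\alpha(w)\cdot1\]
for all but finitely many $w$, where two maps are identified if they agree outside a finite set. The group $V$ acts on $\Omega(A)$ by $(g\alpha)(gw)=\alpha(w)$. For the product automaton we have $\Omega(A\times A)=\Omega(A)^2$ equivariantly.

Every $\alpha\in\Omega(A)$ is \textbf{represented} by a partition $(u_1,\ldots,u_m)$ and a word $a_1\cdots a_m$ over $A$, in the sense that $\alpha(u_iw)=a_i\cdot w$. Consider the semigroup
\[\Sigma(A)=\langle\,A\mid a=(a\cdot0)(a\cdot1)\text{ for all }a\in A\,\rangle.\]
Such semigroups are familiar from diagram groups \cite{GS} and from work on closed and maximal subgroups of $F$ and $V$ \cite{Gol1,Gol2,BBQS}. The following observation is standard in that theory. The new point will be to control $\Sigma(A\times A)$.

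\begin{lem}\label{l-semigroup}
If two elements of $\Omega(A)$ are represented by words that are equal in $\Sigma(A)$, then they lie in the same $F$-orbit.
\end{lem}

\begin{proof}
Two elements represented by the same word are related by the element of $F$ that maps one partition to the other. So each word determines an $F$-orbit. Replacing $u_i$ by $u_i0,u_i1$ and $a_i$ by $(a_i\cdot0)(a_i\cdot1)$ does not change the represented element. Hence applying a defining relation does not change the orbit.
\end{proof}

\subsection{The proof of Theorem \ref{t-thompson}}

Fix $n\ge1$. To each of three letters $e,p,q$ we attach a sequence in $\{e,p,q\}$, indexed by $k\ge0$:
\[
\begin{array}{c|c|cccccc|c}
k & <n & n&n+1&n+2&n+3&n+4&n+5& \ge n+6\\ \hline
R(e)& e & p&q&e&e&e&p& e\\
R(p)& e & e&e&e&e&e&e& e\\
R(q)& e & e&e&p&q&q&e& e
\end{array}
\]
Let $A$ be the finite set of all shifts of these three rows. For $a=(a_0,a_1,\ldots)\in A$ put
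\[a\cdot0=R(a_0),\qquad a\cdot1=(a_1,a_2,\ldots),\]
and let $\Omega_n=\Omega(A)$. We identify each letter with its row. Then $a\cdot1^k0=a_k$ and $a\cdot1^{n+6}=p$ for every state $a$. Consequently the relations
\begin{equation}\label{e-expand}
a=a_0a_1\cdots a_{n+5}\,p,\qquad (a,b)=(a_0,b_0)\cdots(a_{n+5},b_{n+5})\,(p,p)
\end{equation}
hold in $\Sigma(A)$ and $\Sigma(A\times A)$ respectively. Applying one of them to a representing word corresponds to refining the partition.

\begin{lem}\label{l-diag}
The semigroup $\Sigma(A)$ has one element.
\end{lem}

\begin{proof}
By \eqref{e-expand} it is generated by $e,p,q$. The defining relation for $p$ is $p=ep$. Using it to simplify \eqref{e-expand}, we get
\[e=pqpp,\qquad q=pqqp.\]
Thus every generator equals a word that begins and ends with $p$. Since $ep=p$, the element $e$ is a left identity. Put $l=pqp$ and $s=qpp$, so that $lp=e=ps$. Then $s=es=lps=le$, whence $sp=lep=lp=e$ and $pe=psp=ep=p$. So $e$ is a two-sided identity and $p$ is invertible. The first displayed relation gives $q=p^{-3}$, and the second becomes $p^{-3}=p^{-4}$. Hence $p=q=e$.
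\end{proof}

\begin{lem}\label{l-offdiag}
All words over $\{e,p,q\}^2$ that contain a non-diagonal letter are equal in $\Sigma(A\times A)$.
\end{lem}

\begin{proof}
By Lemma \ref{l-diag}, all diagonal letters are equal to a single idempotent. By \eqref{e-expand}, the letters of $\{e,p,q\}^2$ generate $\Sigma(A\times A)$, and each of them equals a word that begins and ends with a diagonal letter. So this idempotent is an identity element.

Put $x=(e,p)$ and $y=(e,q)$, and denote by a bar the automorphism that exchanges the two coordinates. Reading the table, we find
\[x=\bar x\,\bar y\,\bar x,\qquad y=\bar x\,\bar y\,x\,y\,y\,\bar x,\qquad (q,p)=\bar x\,\bar y\,\bar y.\]
It therefore suffices to show that the subsemigroup $P$ generated by $x,\bar x,y,\bar y$ has one element.

Since $\bar x=xyx$, each of these four generators equals a word in them that begins with $x$. The element $\lambda=\bar x\bar yxy$ satisfies $\lambda x=\bar x\bar y\bar x=x$, so it is a left identity of $P$. The second relation now reads $y=\lambda y\bar x=y\bar x$. Multiplying on the left by $\bar x\bar yx$ gives $\lambda=\lambda\bar x=\bar x$. So $\bar x$ is a left identity of $P$, and by symmetry so is $x$.

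It follows that $\bar x=xyx=yx$. Hence $yz=yxz=\bar xz=z$ for all $z\in P$. In particular $\bar x=yx=x$ and $y=y\bar x=\bar x$, and by symmetry $\bar y=x$. Thus $P=\{x\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-thompson}]
The word $1^n0$ exchanges the states $e$ and $p$. So $w\mapsto e\cdot w$ and $w\mapsto p\cdot w$ are distinct elements of $\Omega_n$. By \eqref{e-expand}, any pair of distinct elements of $\Omega_n$ is represented by a word over $\{e,p,q\}^2$, which must contain a non-diagonal letter. By Lemmas \ref{l-semigroup} and \ref{l-offdiag}, the group $F$ is $2$-transitive on $\Omega_n$. The action of $V$ is faithful because $V$ is simple.

For a finite word $u$, let $F_u$ be the natural copy of $F$ supported on the sequences that begin with $u$, and put $\alpha_u(w)=\alpha(uw)$. The group $F_u$ acts on $\alpha_u$ as $F$ acts on $\Omega_n$, and it does not change $\alpha_v$ if neither of $u,v$ is a prefix of the other. So $F_u$ fixes no point of $\Omega_n$. Every point of the interval, the circle or the Cantor set is fixed by some $F_u$. Hence $\Omega_n$ is not conjugate to an orbit in these spaces.

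It remains to recover $n$ from the action of $F$. Let $D(\alpha,\beta)$ be the set of $\xi\in\{0,1\}^\N$ such that no element of $F$ that is the identity near $\xi$ maps $\alpha$ to $\beta$. Then $\xi\notin D(\alpha,\beta)$ if and only if $\alpha_u=\beta_u$ for some prefix $u$ of $\xi$. Indeed the condition is clearly necessary. For sufficiency, complete $u$ to a partition, and use $F_v$ to change $\alpha_v$ into $\beta_v$ for each of its other words $v$.

Since $1^{n+6}$ maps all states to $p$, a sequence in $D(\alpha,\beta)$ is an infinite concatenation of blocks $1^k0$. After each block the state is one of the three rows, so all but finitely many blocks satisfy $n\le k\le n+5$. Also $(1^n0)^\infty\in D(\alpha,\beta)$ for the pair in the first paragraph. Thus $n$ is the least $k$ such that $(1^k0)^\infty$ belongs to some $D(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-F}]
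Theorem \ref{t-thompson} gives $td(F)\ge2$, and \cite[Corollary 5.3]{LBMB} gives $td(F)\le2$.
\end{proof}

\section{Topologically free actions}\label{s-free}

Let $G$ and $X$ be as in Theorem \ref{t-free}, with a topologically free action. In both cases the action is extremely proximal. We follow the scheme of \cite{HO}, in which a point stabilizer is built by adding finitely many generators at a time, and we use ping-pong as in \cite{GGS}. The task is to find a property of subgroups that survives these extensions.

\subsection{Preliminaries}

A non-empty open set $U$ is \textbf{wandering} for $H\le G$ if $hU\cap U=\varnothing$ for all non-trivial $h\in H$. We call $H$ \textbf{dissipative} if every non-empty open set contains a wandering one.

On the circle, we call $H$ \textbf{admissible} if it is dissipative. In the hyperbolic case, we call $H$ admissible if $\Lambda(H)$ is nowhere dense in $X$ and $H$ is \textbf{proper}, meaning that the sets $\{h\in H: d(o,ho)\le c\}$ are finite. In both cases the trivial group is admissible.

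\begin{lem}
Admissible subgroups are dissipative.
\end{lem}

\begin{proof}
Only the hyperbolic case needs proof. Every non-empty open subset of $X$ contains a non-empty open set $U$ such that $(\xi|ho)$ is bounded for $\xi\in U$ and $h\in H$. Up to a bounded error we have $d(o,ho)=(h\xi|ho)+(\xi|h^{-1}o)$. So by properness only finitely many $h\in H$ satisfy $hU\cap U\ne\varnothing$. By topological freeness we can shrink $U$ to exclude each non-trivial one.
\end{proof}

\begin{lem}\label{l-indep}
Let $H$ be dissipative and $\Phi\subset G$ finite. There is a non-empty open $W\subset X$ such that, for $f,f'\in\Phi$ and $h\in H$, the sets $hfW$ and $f'W$ are disjoint unless $hf=f'$.
\end{lem}

\begin{proof}
The condition is preserved when $W$ shrinks, so we may treat one pair $(f,f')$ at a time. Shrink $W$ so that $f'W$ is wandering. If $HfW$ does not meet $f'W$, we are done. Otherwise there are $h_0\in H$ and a non-empty open $W'\subset W$ with $h_0fW'\subset f'W$. Then $hfW'\cap f'W=\varnothing$ for $h\ne h_0$. If $h_0f\ne f'$, topological freeness lets us shrink $W'$ so that $h_0fW'\cap f'W'=\varnothing$ as well.
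\end{proof}

\subsection{The proof of Theorem \ref{t-free}}

\begin{prop}\label{p-extend}
Let $H$ be admissible, $N\subset G\setminus H$ finite, and $k\ge1$. Suppose that each of $(g_1H,\ldots,g_kH)$ and $(g'_1H,\ldots,g'_kH)$ consists of distinct cosets. Then there are an admissible $H'\ge H$ disjoint from $N$, and $t\in G$, such that $tg_iH'=g'_iH'$ for all $i$.
\end{prop}

\begin{proof}
Let $\Phi$ consist of $1$, the elements of $N$, and the inverses of the $g_i$ and $g_i'$. Take $W$ as in Lemma \ref{l-indep}. Choose disjoint closed sets $W^0,W^-,W^+\subset W$ with non-empty interiors, and $t\in G$ with $t(X\setminus W^-)\subset W^+$. These choices will be made more precise below. Put
\[t_i=(g_i')^{-1}tg_i,\qquad U(t_i)=(g_i')^{-1}W^+,\qquad U(t_i^{-1})=g_i^{-1}W^-,\]
and $H'=\langle H,t_1,\ldots,t_k\rangle$. Then $tg_iH'=g_i'H'$.

Let $s$ range over the $2k$ symbols $t_i^{\pm1}$. We have $s(X\setminus U(s^{-1}))\subset U(s)$. By the choice of $W$, the sets $hU(s)$ for distinct pairs $(h,s)$ with $h\in H$ are disjoint. For the same reason, the complement $Y$ of their union contains $f(W\setminus(W^-\cup W^+))$ for every $f\in\Phi$. Consider a \emph{reduced word}
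\begin{equation}\label{e-word}
g=h_0s_1h_1\cdots s_nh_n,
\end{equation}
where $n\ge1$, $h_j\in H$, and $h_j\ne1$ whenever $s_{j+1}=s_j^{-1}$. Induction on $n$ gives $gY\subset h_0U(s_1)$. Hence $H'$ is the free product of $H$ and a free group with basis $t_1,\ldots,t_k$, and $gY\cap Y=\varnothing$ for $g\in H'\setminus H$. Each element of $N$ maps $W^0\subset Y$ into $Y$, so $N\cap H'=\varnothing$. Also the interior of $W^0$ is wandering for $H'$. It remains to arrange that $H'$ is admissible.

\medskip
\noindent\emph{The circle.} Take $W^\pm$ to be closed intervals. After choosing $t$, replace $W^+$ by the closure of $t(X\setminus W^-)$.

The Bass--Serre tree of $H'$ has vertex set $H'/H$. It has an oriented edge $e=(g,s)$ from $gH$ to $gsH$ for each $g\in H'$ and each $s$, with reverse $\bar e=(gs,s^{-1})$. Edge stabilizers are trivial. Put $I(e)=gU(s)$. The closed intervals $I(e)$ and $I(\bar e)$ cover the circle and meet only in their endpoints. Distinct edges with the same origin have disjoint intervals. So the intervals decrease along paths without backtracking.

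Let $E$ be the set of all endpoints of these intervals. Orienting the edges away from the vertex $H$, we see that $E\cap Y=\varnothing$. Each endpoint of $U(s)$ is also an endpoint of an arc contained in $Y$. So every point of $E$ is an endpoint of an arc disjoint from $E$, and $\overline E$ is nowhere dense. Let $J$ be a component of $\Sbb^1\setminus\overline E$, and $L$ its stabilizer in $H'$. A subset of $J$ that is wandering for $L$ is wandering for $H'$. It therefore suffices to find such a subset in every arc of $J$.

Each edge has exactly one orientation $e$ with $J\subset I(e)$, and each vertex is the origin of at most one such $e$. Following these orientations from any vertex thus leads to one and the same vertex or end, which is fixed by $L$. If it is a vertex, then $L$ lies in a conjugate of $H$, and so is dissipative. If it is an end, then $L$ is trivial or infinite cyclic, because edge stabilizers are trivial. Suppose $L=\langle l\rangle$ is infinite. By topological freeness $J\cap\supp(l^2)$ is dense in $J$. The stabilizer in $L$ of a component of this set is $\langle l\rangle$ or $\langle l^2\rangle$, according as $l$ preserves or reverses orientation, and its generator acts on that component as a translation of a line. So every point of $J\cap\supp(l^2)$ has a neighborhood that is wandering for $L$.

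\medskip
\noindent\emph{The hyperbolic case.} First shrink $W$ so that $\Phi W$ avoids $\Lambda(H)$. Choose a loxodromic $\tau\in G$ with $\tau^\pm$ in the interior of $W^\pm$, and take $t=\tau^m$ with $m$ large. Put $\xi(t_i)=(g_i')^{-1}\tau^+$ and $\xi(t_i^{-1})=g_i^{-1}\tau^-$. The point $\xi(s)$ does not depend on $m$, lies in the interior of $U(s)$, and is not in $\Lambda(H)$. Hence there is $c$ such that, for all $h\in H$,
\[(\xi(s)|ho)\le c,\qquad\text{and}\qquad(\xi(s)|h\xi(s'))\le c\ \text{ unless }(h,s')=(1,s).\]

Let $M$ be large in terms of $c$ and $\delta$. By (H1), for large $m$ we have $(sho|\xi(s))\ge M$ for all $s$ and all $h\in H$. In particular $d(o,so)\ge M$ and $(so|ho)\le c+\delta$. Now use the identity
\[(x|y)_z=(x|y)+d(o,z)-(x|z)-(y|z),\]
which holds up to an error depending only on $\delta$ when $y\in\partial S$. Taking $z=h^{-1}o$ shows that $(hso|h\xi(s))\ge M-c_0$, where $c_0$ depends only on $c$ and $\delta$. With $c_1=c+2\delta$, hyperbolicity then gives, for all $h,h'\in H$,
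\begin{equation}\label{e-products}
(sh'o|ho)\le c_1,\qquad\text{and}\qquad (sh'o|hs'o)\le c_1\ \text{ unless }(h,s')=(1,s).
\end{equation}

For a reduced word \eqref{e-word}, put $x_0=o$, $x_j=h_0s_1\cdots h_{j-1}s_jo$ for $1\le j\le n$, and $x_{n+1}=go$. By \eqref{e-products}, for $1\le j\le n$ we have
\[(x_{j-1}|x_{j+1})_{x_j}\le c_1,\qquad d(x_{j-1},x_j)\ge d(o,h_{j-1}o)+M-2c_1.\]
We may assume $M\ge4c_1+2\delta+1$. Then (H3) yields
\[d(o,go)\ge n+\sum_{j=0}^n d(o,h_jo).\]
So $H'$ is proper and $t_1$ is loxodromic. By (H2), or trivially if $|\Lambda(H')|=2$, the fixed points of loxodromic elements of $H'$ are dense in $\Lambda(H')$. None of them lies in the interior of $W^0$, which is wandering, so this interior avoids $\Lambda(H')$. By (H1) its $H'$-translates accumulate at each of these fixed points. Hence $\Lambda(H')$ is nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-free}]
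First observe that if $H$ is dissipative and $g\ne1$, then some conjugate of $g$ lies outside $H$. Indeed, take $x\in X$, and choose $f\in G$ mapping both $x$ and $gx$ into a wandering set $U$. Then $fgf^{-1}U$ meets $U$.

Enumerate the non-trivial elements of $G$, and the pairs of non-empty finite tuples of equal length in $G$. We construct increasing sequences of admissible subgroups $H_j$ and finite sets $N_j\subset G\setminus H_j$, starting with $H_0=1$ and $N_0=\varnothing$. To obtain $N_{j+1}$, add to $N_j$ a conjugate of the $j$-th element that is not in $H_j$. If each tuple of the $j$-th pair represents distinct cosets of $H_j$, let $H_{j+1}$ be given by Proposition \ref{p-extend} applied to $H_j$, $N_{j+1}$ and this pair. Otherwise put $H_{j+1}=H_j$.

Let $H=\bigcup H_j$. Every non-trivial element has a conjugate outside $H$, so $G$ acts faithfully on $G/H$. In particular $G/H$ is infinite. A tuple representing distinct cosets of $H$ represents distinct cosets of every $H_j$. So each pair of such tuples has been treated, and the action on $G/H$ is $k$-transitive for all $k$.
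\end{proof}

\end{document}
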